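\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{xcolor}
\usepackage{mdframed}
\usepackage[colorlinks,linkcolor=red!50!black,citecolor=green!40!black]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}{Definition}

\newmdenv[backgroundcolor=gray!12,skipabove=8pt,skipbelow=8pt]{keybox}
\newmdenv[linewidth=1pt,skipabove=8pt,skipbelow=8pt]{algbox}

\newcommand{\Ot}{\widetilde{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\card}[1]{\lvert #1\rvert}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\Shuffle}{\textnormal{\textsf{Shuffle}}}
\newcommand{\JoinLargest}{\textnormal{\textsf{JoinLargest}}}
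\newcommand{\Tbig}{T_{\mathrm{big}}}
\newcommand{\Ttop}{T_{\mathrm{top}}}

\title{A Simple Massively Parallel Algorithm for Finding\\ Well-Connected Components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How much machinery is needed to find the connected components of a well-connected graph in $o(\log n)$ rounds of \emph{massively parallel computation (MPC)}? Assadi, Sun, and Weinstein proved that $O(\log\log n+\log(1/\lambda))$ rounds suffice, with $n^{\Omega(1)}$ memory per machine, when every component has spectral gap at least $\lambda$. They regularize the graph with expanders, generate independent random walks, and follow a sequence of almost-regular random graphs through repeated contractions. Later algorithms imply the same bound through a potential argument over vertex levels and memory budgets.

\smallskip

We give a short, elementary proof of this theorem. Our algorithm randomly shuffles half-edges, alternately around vertices and across edges. It then repeatedly lets each cluster point to the largest cluster into which it is shuffled, and follows two pointers. The first step is analyzed by one application of Maclaurin's inequality and the second by averaging. The proof works directly for arbitrary degrees and component sizes. It also lowers the total memory in the original theorem from $\Ot(m/\lambda^2)$ to $\Ot(m/\lambda)$.
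\end{abstract}

\tableofcontents
\clearpage

\section{Introduction}\label{sec:intro}

The connected components of an $n$-vertex graph can be found in $O(\log n)$ parallel steps~\cite{SV82}. In the \emph{massively parallel computation (MPC)} model~\cite{KSV10,GSZ11,BKS13} with $n^{1-\Omega(1)}$ memory per machine, this is conjectured to be optimal even for unions of cycles (see, e.g.,~\cite{RVW16}). Cycles are poorly connected, however, and Assadi, Sun, and Weinstein~\cite{ASW19} showed that better connectivity allows for much faster algorithms. If each component has spectral gap at least $\lambda$, then $O(\log\log n+\log(1/\lambda))$ rounds are enough.

Each term of this bound has a short explanation. A random walk mixes in $O(\log n/\lambda)$ steps, and doubling simulates it in logarithmically many rounds. Once we can sample from a component, a cluster of size $s$ holds $s$ samples and should grow to size about $s^2$. Yet the proof in~\cite{ASW19} is long. Much of it is spent on keeping the walks \emph{independent} and the clusters \emph{equal in size}. This suggests the following question:

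\begin{quote}
\emph{Can well-connected components be found by an algorithm whose full analysis is about as short as the intuition behind it?}
\end{quote}

We give such an algorithm, by showing that neither of these two properties is needed.

\paragraph{Massively Parallel Computation Model.}
We use the same model as~\cite{ASW19}. The edges of the input are spread arbitrarily over a set of machines, whose memory is measured in words of $O(\log n)$ bits. In each round, the machines compute locally and then exchange messages. No machine may send or receive more than it can store. At the end, each vertex must have a label, with two labels equal exactly when the vertices lie in the same connected component.

\subsection{Our Results and Techniques}\label{sec:results}

Our contribution is a new proof of the main theorem of~\cite{ASW19}, in the following slightly stronger form.

\begin{keybox}
\begin{theorem}[\textbf{Main Result}]\label{thm:main}
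Let $\delta\in(0,1)$ be a constant. Suppose we are given an undirected graph with $n$ vertices and $\Ot(n)$ edges, and a number $\lambda\in(0,1)$ such that each connected component has spectral gap at least $\lambda$. Then all connected components can be found with high probability in $O(\log\log n+\log(1/\lambda))$ MPC rounds, using $O(\frac1\lambda\cdot n^{1-\delta}\cdot\polylog(n))$ machines of memory $O(n^\delta\cdot\polylog(n))$.
\end{theorem}
\end{keybox}

The original statement has $1/\lambda^2$ in place of $1/\lambda$ in the number of machines. In Section~\ref{sec:together} we prove the version for any number of edges and with explicit dependence on $\delta$, which covers~\cite[Theorem~4]{ASW19}. There we also remove the need to know $\lambda$. The only nontrivial tools that we import are the standard MPC routines for sorting and searching.

\paragraph{Techniques.}
The first ingredient is a random \emph{permutation} $\sigma$ of the half-edges, under which each half-edge performs a lazy random walk. Permutations can be composed without congestion, whatever the degrees are. The walks are dependent, but the dependence works in our favor: the image $\sigma(S)$ of a set is negatively correlated, so it is unlikely to miss any large set.

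The second ingredient is a merging rule whose analysis tracks a single number. If a component has $N$ half-edges and $k$ clusters, then each phase squares the ratio $k/2N$, or does better, until $k=1$. This holds for \emph{every} partition into $k$ clusters, so there is no structure to maintain between phases.

\begin{remark}\label{rem:compare}
\emph{The proof in~\cite{ASW19} uses Friedman's eigenvalue theorem, a parallel construction of expanders, a spectral analysis of replacement products of irregular graphs, a procedure that detects independent walks, an induction on the discrepancy of almost-regular random graphs, and a final breadth-first search. Our proof dispenses with all of these.}
\end{remark}

\subsection{Further Related Work}\label{sec:related}

The plan of the proof comes from~\cite{ASW19}: sample by random walks, then grow clusters quadratically, using a fresh batch of samples in each phase. Quadratic growth also appears in~\cite{LPPP03,ASSWZ18}.

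The closest precedent for our first step is due to \L\k{a}cki, Mitrovi\'c, Onak, and Sankowski~\cite{LMOS20}. They avoid regularization by starting walks in proportion to the degrees. To obtain independent walks, they prepare a surplus of continuations at every level of doubling and show by concentration that it suffices. With permutations, each walk has exactly one continuation. Viewing a step as a permutation of half-edges goes back to the rotation maps of Reingold, Vadhan, and Wigderson~\cite{RVW00}. The negative correlation that we use is a known phenomenon. Claim~\ref{clm:negative} is a discrete analogue of Liggett's inequality for the symmetric exclusion process~\cite[Chapter~VIII, Proposition~1.7]{Liggett85}. Related inequalities were used for load balancing by Sauerwald and Sun~\cite{SS12}, and by Berenbrink et al.~\cite{BFKMW16} for a process that randomly permutes the tokens at each vertex. We prove the version that we need.

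The closest precedent for our second step is the MergeToLarge step of \L\k{a}cki, Mirrokni, and W\l odarczyk~\cite{LMW18}, which gives $O(\log\log n)$ rounds on random graphs. It also merges into large clusters within two hops, and it also uses the fact that large clusters cover a constant fraction of the graph. It needs a schedule of size thresholds that depends on the density, and its analysis shows that the contracted graph is again random. Choosing the \emph{largest} cluster, and counting only the number of clusters, lets us drop both.

\subsection{Recent Development}\label{sec:recent}

Stronger bounds than Theorem~\ref{thm:main} are now known. Andoni et al.~\cite{ASSWZ18} obtained $O(\log D\cdot\log\log n)$ rounds for components of diameter $D$. Behnezhad et al.~\cite{BDELM19} improved this to $O(\log D+\log\log n)$ rounds with linear total memory, which implies Theorem~\ref{thm:main} because $D=O(\log n/\lambda)$. Liu, Tarjan, and Zhong~\cite{LTZ20} gave a simpler version that runs on a PRAM, and Coy and Czumaj~\cite{CC22} gave a deterministic one. Farhadi, Liu, and Shi~\cite{FLS24} achieved $O(\log\log n+\log(1/\lambda))$ PRAM time with linear work and without knowing $\lambda$, using~\cite{LTZ20} as a subroutine.

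The algorithms of~\cite{BDELM19,LTZ20} interleave graph squaring with contraction, and give every vertex a changing level and memory budget. Their analyses bound the total budget and run a potential argument along a path in the evolving graph. We do not recover their bounds on diameter or memory. In return, the core of our proof consists of Claims~\ref{clm:negative} and~\ref{clm:square}, each of which takes a few lines.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.}
The input $G(V,E)$ is a simple graph with $n$ vertices and $m$ edges, and $d_v$ is the degree of $v$. As in~\cite{ASW19}, we assume that there are no isolated vertices, so $n/2\le m\le n^2$. A \emph{half-edge} is a pair $(v,e)$ in which $v$ is an endpoint of the edge $e$. We write $X$ for the set of all $2m$ half-edges, and $X_H$ for those of a connected component $H$.

We use $\log$ for the base-two logarithm and $\Ot(\cdot)$ to hide $\polylog(n)$ factors. ``With high probability'' means with probability $1-O(n^{-c})$, where $c\ge1$ is any constant fixed in advance.

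The following classical inequality compares sampling with and without replacement.

\begin{fact}[Maclaurin's inequality; see~\cite{HLP52}]\label{fact:maclaurin}
Let $q_1,\ldots,q_b\ge0$ have average $\bar q$, and let $I$ be a uniformly random $r$-element subset of $\{1,\ldots,b\}$. Then $\Ex\prod_{i\in I}q_i\le\bar q^{\,r}$.
\end{fact}
\begin{proof}
As a function of two coordinates, the expectation equals $\alpha+\beta(q_i+q_j)+\gamma q_iq_j$ with $\gamma\ge0$. So if $q_i<\bar q<q_j$, replacing these two numbers by $\bar q$ and $q_i+q_j-\bar q$ does not decrease it. After at most $b$ replacements, all coordinates equal $\bar q$.
\end{proof}

\paragraph{Sort and search in the MPC model.}
A \emph{table} is a distributed list of records, each of $O(1)$ words. A \emph{table operation} is one of the following: sorting and ranking the records, looking up a batch of keys, or computing a count or a maximum for every key. By the sorting, prefix-sum, and search routines of Goodrich, Sitchinava, and Zhang~\cite{GSZ11}, an operation on $M\ge s$ records and queries takes $O(\log_sM)$ rounds on $\Ot(M/s)$ machines of memory $\Ot(s)$, with high probability. We always take $s=m^\delta$ and $M=n^{O(1)}$, so each table operation costs $O(1/\delta)$ rounds.

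\subsection{Spectral Gap}\label{sec:gap}

Let $H$ be a connected component of $G$, with adjacency matrix $A_H$ and diagonal degree matrix $D_H$. The eigenvalues of its normalized Laplacian $\LL:=I-D_H^{-1/2}A_HD_H^{-1/2}$ lie in $[0,2]$. The smallest is $0$, with unit eigenvector $\phi(v)=\sqrt{d_v/\card{X_H}}$. The second smallest is the \emph{spectral gap} $\lambda_2(H)$.

One always has $\lambda_2(H)\ge1/(\mathrm{diam}(H)\cdot\card{X_H})\ge1/(2m^2)$~\cite[Lemma~1.9]{Chung97}. We may therefore assume that $\lambda\ge1/(2m^2)$. This serves only to keep our tables of polynomial size.

\subsection{Random Walk on Graphs}\label{sec:walk}

At each step, the \emph{lazy random walk} on $H$ picks a uniformly random incident edge and crosses it with probability $1/2$. Its transition matrix is $W:=(I+D_H^{-1}A_H)/2$. We use walks of length
\[
t:=\lceil 2\ln(4m)/\lambda\rceil,
\]
for which the standard mixing bound reads as follows.

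\begin{proposition}\label{prop:mix}
If $\lambda_2(H)\ge\lambda$, then $W^t(u,v)/d_v\ge1/(2\card{X_H})$ for all vertices $u,v$ of $H$.
\end{proposition}
\begin{proof}
The symmetric matrix $Q:=D_H^{1/2}WD_H^{-1/2}=I-\LL/2$ fixes $\phi$, and its other eigenvalues lie in $[0,1-\lambda/2]$. Hence each entry of $Q^t-\phi\phi^\top$ is at most $(1-\lambda/2)^t\le1/(4m)$ in absolute value, and
\[
\frac{W^t(u,v)}{d_v}=\frac{Q^t(u,v)}{\sqrt{d_ud_v}}\ge\frac1{\card{X_H}}-\frac1{4m}\ge\frac1{2\card{X_H}}.\qedhere
\]
\end{proof}

\section{Technical Overview of Our Algorithm}\label{sec:overview}

The algorithm has two steps. It treats all components at once and does not need to know their sizes. Consider one component, with $N$ half-edges.

\paragraph{\underline{Step 1: Shuffling.}}
Put one token on each half-edge. Shuffle the tokens at every vertex, then shuffle the two tokens on every edge, and repeat. Each token follows a lazy random walk, and each half-edge holds exactly one token at all times. The resulting permutation $\sigma$ has a \emph{hitting property}: $\sigma(S)$ meets $T$ with constant probability whenever $\card S\cdot\card T=\Omega(N)$. Using $O(\log n)$ permutations makes this a high-probability event.

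\paragraph{\underline{Step 2: Merging.}}
Suppose that the half-edges are divided into $k$ clusters, and let each cluster point to the largest cluster that it hits. Half of all half-edges lie in clusters of size at least $N/2k$, so one pointer leads to such a cluster. A cluster of this size hits any given set of $\Omega(k)$ half-edges, and the $O(k^2/N)$ largest clusters form such a set. After two pointers, only these clusters remain as possible destinations.

\section{Step 1: Shuffling}\label{sec:shuffle}

In this section we construct permutations with the hitting property. The spectral gap plays no role after this step.

\begin{keybox}
\begin{lemma}\label{lem:shuffle}
Given $G$ and $\lambda$, there is a random permutation $\sigma$ of $X$ such that for every connected component $H$:
\begin{enumerate}
\item $\sigma(X_H)=X_H$.
\item If $\lambda_2(H)\ge\lambda$, then for any fixed sets $S,T\subseteq X_H$,
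\[
\Pr\big(\sigma(S)\cap T=\emptyset\big)\le\exp\Big(-\frac{\card S\cdot\card T}{2\card{X_H}}\Big).
\]
\end{enumerate}
For any $\delta\in(0,1)$, we can sample $\sigma$, with high probability of success, in $O(\frac1\delta\log t)$ MPC rounds on $\Ot(t\cdot m^{1-\delta})$ machines of memory $\Ot(m^\delta)$.
\end{lemma}
\end{keybox}

\subsection*{Block Shuffles}

\begin{definition}[Block Shuffle]
Fix a partition of $X$ into blocks. A \emph{block shuffle} applies an independent, uniformly random permutation to each block. It is a \emph{vertex shuffle} if the half-edges $(v,e)$ are grouped by $v$, and an \emph{edge shuffle} if they are grouped by $e$.
\end{definition}

\begin{algbox}
$\Shuffle(G,\lambda)$. An algorithm for sampling a permutation of the half-edges.
\begin{enumerate}
\item For $i=1,\ldots,2t+1$ \textbf{in parallel}, independently sample a block shuffle $\tau_i$: a vertex shuffle if $i$ is odd, and an edge shuffle if $i$ is even.
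\item Return $\sigma:=\tau_{2t+1}\circ\cdots\circ\tau_1$.
\end{enumerate}
\end{algbox}

Call a random set $Y\subseteq X$ \emph{negatively correlated} if
\[
\Pr(Y\cap T=\emptyset)\le\prod_{y\in T}\Pr(y\notin Y)\qquad\text{for every }T\subseteq X.
\]

\begin{claim}\label{clm:negative}
If $Y$ is negatively correlated and $\tau$ is a block shuffle independent of $Y$, then $\tau(Y)$ is negatively correlated.
\end{claim}
\begin{proof}
Let $q_x:=\Pr(x\notin Y)$, and let $\bar q_B$ be the average of $q_x$ over a block $B$. For $y\in B$, the element $\tau^{-1}(y)$ is uniform in $B$, so $\Pr(y\notin\tau(Y))=\bar q_B$. Now fix $T$. The sets $\tau^{-1}(T\cap B)$ are independent, and each is a uniformly random subset of $B$ of size $\card{T\cap B}$. We condition on $\tau$, apply the hypothesis to $\tau^{-1}(T)$, and then use Fact~\ref{fact:maclaurin} in each block:
\[
\Pr\big(\tau(Y)\cap T=\emptyset\big)
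\le\Ex_\tau\prod_{x\in\tau^{-1}(T)}q_x
=\prod_B\Ex_\tau\prod_{x\in\tau^{-1}(T\cap B)}q_x
\le\prod_B\bar q_B^{\,\card{T\cap B}}.
\]
The last product equals $\prod_{y\in T}\Pr(y\notin\tau(Y))$.
\end{proof}

\subsection*{Proof of Lemma~\ref{lem:shuffle}}

\begin{proof}
Every block lies within one connected component, which gives the first part.

For the second part, follow a half-edge $x\in X_H$ that starts at a vertex $u$. A vertex shuffle moves it to a uniformly random half-edge at its current vertex. The next edge shuffle moves it across that edge with probability $1/2$. Together they perform one lazy step, so after $\tau_{2t}$ it is at the vertex $v$ with probability $W^t(u,v)$. The last shuffle divides this probability equally among the half-edges at $v$. By Proposition~\ref{prop:mix},
\[
\Pr(\sigma(x)=y)\ge\frac1{2\card{X_H}}\qquad\text{for all }x,y\in X_H.
\]
Since $\sigma$ is injective, these events are disjoint for a fixed $y$ and different $x$. Thus $\Pr(y\in\sigma(S))\ge\card S/(2\card{X_H})$. The fixed set $S$ is negatively correlated, with equality in the definition. By Claim~\ref{clm:negative} and induction, $\sigma(S)$ is negatively correlated as well. Therefore
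\[
\Pr\big(\sigma(S)\cap T=\emptyset\big)\le\Big(1-\frac{\card S}{2\card{X_H}}\Big)^{\card T}\le\exp\Big(-\frac{\card S\cdot\card T}{2\card{X_H}}\Big).
\]

For the implementation, make $2t+1$ copies of $X$ by repeated doubling, in $O(\log t)$ rounds. This gives a table of $O(mt)$ records $(i,B,x)$, where $B$ names the block of $x$ in $\tau_i$. Give each record a random key of $O(\log n)$ bits. With high probability the keys are distinct, and otherwise we report failure. Sort one copy of the table by $(i,B,x)$ and another by $(i,B,\text{key})$, and match the records of equal rank. Given that the keys are distinct, this produces $\tau_1,\ldots,\tau_{2t+1}$ with exactly the required distribution.

Finally, pair up consecutive permutations and compose all pairs with one batch of lookups. After $\lceil\log(2t+1)\rceil$ repetitions, only $\sigma$ is left. In total we use $O(\log t)$ table operations on $O(mt)$ records.
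\end{proof}

\section{Step 2: Merging}\label{sec:merge}

We now recover the components from the permutations. We use $F$ phases with $K$ permutations each, where
\[
F:=\lceil\log\log(4m)\rceil\qquad\text{and}\qquad K:=\lceil16(c+2)\ln(4m)\rceil.
\]

\begin{keybox}
\begin{lemma}\label{lem:merge}
Given $K\cdot F$ independent samples of the permutation in Lemma~\ref{lem:shuffle}, we can partition $X$ into clusters such that:
\begin{enumerate}
\item Every cluster lies within one connected component.
\item With probability at least $1-n^{-c}$, the set $X_H$ is a single cluster for every connected component $H$ with $\lambda_2(H)\ge\lambda$.
\end{enumerate}
For any $\delta\in(0,1)$, this takes $O(\frac1\delta\log\log n)$ MPC rounds on $\Ot(m^{1-\delta})$ machines of memory $\Ot(m^\delta)$.
\end{lemma}
\end{keybox}

\subsection*{Joining the Largest Cluster}

\begin{algbox}
$\JoinLargest$. An algorithm for merging the half-edges of each component.

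\smallskip\noindent
Start with every half-edge in its own cluster, named after that half-edge. Repeat for $F$ phases:
\begin{enumerate}
\item Take $K$ unused permutations $\sigma_1,\ldots,\sigma_K$. Say that a cluster $C$ \emph{hits} a set $T$ if $\sigma_i(C)\cap T\ne\emptyset$ for some $i$.
\item For every cluster $C$ \textbf{in parallel}, let $p(C)$ be the largest cluster that $C$ hits.
\item For every cluster $C$ \textbf{in parallel}, give its half-edges the name of $p(p(C))$. Half-edges with the same name form a new cluster.
\end{enumerate}
\end{algbox}

Here and below, ties in size are broken by name. Every cluster hits some cluster, possibly itself, so $p$ is well defined. We do not need $p$ to be acyclic or the clusters to be connected in $G$.

\begin{claim}\label{clm:square}
Let $\lambda_2(H)\ge\lambda$ and $N:=\card{X_H}$. Suppose that a phase starts with an arbitrary fixed partition of $X_H$ into $k$ clusters. Then, with probability at least $1-2k\cdot e^{-K/16}$, it ends with at most $\lceil k^2/(4N)\rceil$ clusters in $X_H$.
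\end{claim}
\begin{proof}
Clusters in $X_H$ hit only clusters in $X_H$, so we may ignore all others. Call a cluster \emph{big} if its size is at least $N/(2k)$, and let $\Tbig$ be the union of the big clusters. Let $j:=\lceil k^2/(4N)\rceil\le k$, and let $\Ttop$ be the union of the $j$ largest clusters. By averaging,
\[
\card{\Tbig}\ge N-k\cdot\frac N{2k}=\frac N2\qquad\text{and}\qquad\card{\Ttop}\ge j\cdot\frac Nk\ge\frac k4.
\]
Consider the following events, of which there are at most $2k$:
\begin{enumerate}
\item[(a)] for each cluster $C$, the event that $C$ hits $\Tbig$;
\item[(b)] for each big cluster $C$, the event that $C$ hits $\Ttop$.
\end{enumerate}
In each event, the sizes of the two sets have product at least $N/8$. By Lemma~\ref{lem:shuffle} and the independence of the $K$ permutations, each event fails with probability at most $e^{-K/16}$.

Suppose that none fails, and take any cluster $C$. By (a), $p(C)$ is big. By (b), $p(p(C))$ is then one of the $j$ largest clusters. So at most $j$ names survive.
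\end{proof}

\subsection*{Proof of Lemma~\ref{lem:merge}}

\begin{proof}
The permutations preserve each $X_H$. By induction on the phases, $C$ and $p(C)$ always lie in the same connected component, which gives the first part.

The permutations of a phase are independent of the clusters at its start. We may therefore condition on these clusters and apply Claim~\ref{clm:square}. There are at most $2m$ clusters in total. Hence the conclusion of the claim holds in all phases, for all $H$ with $\lambda_2(H)\ge\lambda$, except with probability at most
\[
F\cdot4m\cdot e^{-K/16}\le(4m)^2\cdot(4m)^{-(c+2)}\le n^{-c}.
\]
Assume that it holds. Fix such an $H$, let $N:=\card{X_H}$, and let $k_i$ be the number of clusters in $X_H$ after $i$ phases. Since $\lceil z\rceil\le\max\{1,2z\}$, we have $k_{i+1}\le\max\{1,k_i^2/(2N)\}$. Starting from $k_0=N$, induction gives
\[
k_i\le\max\big\{1,\;2N\cdot2^{-2^i}\big\}.
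\]
As $2^{2^F}\ge4m\ge2N$, we get $k_F=1$. This proves the second part.

To implement a phase, first count the half-edges with each name. For each pair $(i,x)$, look up the size and name of the cluster of $\sigma_i(x)$. Group the answers by the name of $x$ and take the maximum in each group, which gives $p$. Two more lookups give the new names. Each phase thus uses $O(1)$ table operations on $O(Km)$ records.
\end{proof}

\section{Putting Everything Together}\label{sec:together}

The two lemmas give the following theorem. Theorem~\ref{thm:main} is the case in which $m=\Ot(n)$ and $\delta$ is constant.

\begin{theorem}\label{thm:general}
Suppose we are given an undirected graph $G$ with $n$ vertices and $m$ edges, and a number $\lambda\in(0,1)$ such that $\lambda_2(H)\ge\lambda$ for every connected component $H$. For any $\delta\in(0,1)$, all connected components of $G$ can be found with high probability in $O\big(\frac1\delta\cdot(\log\log n+\log(1/\lambda))\big)$ MPC rounds, using $O(\frac1\lambda\cdot m^{1-\delta}\cdot\polylog(n))$ machines of memory $O(m^\delta\cdot\polylog(n))$.
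\end{theorem}
\begin{proof}
\emph{\underline{Step 1.}} Make $KF=\polylog(n)$ copies of $G$ by repeated doubling, in $O(\log\log n)$ rounds. Run $\Shuffle(G,\lambda)$ on all copies independently and in parallel. By Lemma~\ref{lem:shuffle}, this succeeds with high probability and takes $O(\frac1\delta\log t)$ rounds on $\Ot(t\cdot m^{1-\delta})$ machines.

\emph{\underline{Step 2.}} Run $\JoinLargest$ on these permutations. By Lemma~\ref{lem:merge}, after $O(\frac1\delta\log\log n)$ more rounds the clusters are exactly the sets $X_H$, with high probability. Label each vertex with the name of the cluster of any one of its half-edges.

The stated bounds follow from $t=O(\log n/\lambda)$.
\end{proof}

\subsection*{Extension to Unknown Spectral Gaps}

When $\lambda$ is not given, we try decreasing guesses as in~\cite[Corollary~7.1]{ASW19}. Starting from an inverse-polylogarithmic guess, as in~\cite{FLS24}, avoids any loss in the number of rounds.

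\begin{corollary}\label{cor:unknown}
For any $\delta\in(0,1)$, there is an MPC algorithm that receives only $G$ and, with high probability, outputs each connected component $H$ within $O\big(\frac1\delta\cdot(\log\log n+\log(2/\lambda_2(H)))\big)$ rounds. It uses $\Ot(m^{1-\delta}/\lambda^{1.1})$ machines of memory $\Ot(m^\delta)$, where $\lambda:=\min_H\lambda_2(H)$.
\end{corollary}
\begin{proof}
For $i=0,1,2,\ldots$, run the algorithm of Theorem~\ref{thm:general} on $G$ with the guess $\mu_i:=(\log4m)^{-1.1^i}$. After each run, output every new cluster that contains all or none of the half-edges of each vertex and of each edge. This test takes $O(1)$ table operations. By the first part of Lemma~\ref{lem:merge}, a cluster passes it exactly when it equals some $X_H$. Stop once all half-edges have been output.

By the second part of Lemma~\ref{lem:merge}, with high probability each $H$ has been output by the end of the first run $i$ with $\mu_i\le\lambda_2(H)$. This run satisfies $\mu_i\ge\min\{\mu_0,\lambda_2(H)^{1.1}\}$, which gives the number of machines. Run $j$ takes $O(\frac1\delta\log(1/\mu_j))$ rounds. These bounds grow geometrically, so runs $0,\ldots,i$ take $O(\frac1\delta\log(1/\mu_i))$ rounds in total, as required.
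\end{proof}

\end{document}
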